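\documentclass[12pt,reqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\de}{\mathop{}\!\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\uw}{\underline w}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{\textbf{\textsc{Organizing Intelligence\\ Along an Isoquant}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
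\vspace{-2em}

\begin{abstract}
Why does an economy of human and AI firms have an equilibrium, even under
unbounded returns to scale? \citet*{IKL} prove that equilibria exist in their
model and that they are exactly the efficient industries with supporting
prices. This note gives a short, self-contained proof. The idea is to replicate
each firm until it serves the whole market and to average along the resulting
\emph{isoquant}. The rule that a firm must fit inside the market then supplies
the compactness that the problem appears to lack. One convergent subsequence
produces the industry, and one separating hyperplane produces the wages. The
proof needs no industry cost function, no truncation or rescaling of firms, and
no conic duality. The same prices give a short proof of the transition from
small firms to concentrated markets, in a sharper form.
\end{abstract}

\section{Introduction}

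Which firms form when humans are scarce and machines can be copied? Are there
wages at which those firms break even and no others wish to enter?
\citet*{IKL}, henceforth IKL, answer both questions in their Theorem~1. An
equilibrium exists, and an outcome is an equilibrium precisely when its industry
maximizes surplus and its wages are shadow values. Their analysis of market
structure, wages, and automation is built on this theorem.

Three features stand in the way of a textbook proof. First, firms can be
arbitrarily small or large, and industry output has no a priori bound. Second,
no firm may be larger than the market, so the menu of firms moves with output
and the planner's problem is not convex. Finally, an industry is an arbitrary
finite measure over firms. IKL handle these features by developing a theory of
the industry cost function: they reduce to exact output, compactify the menu,
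prove attainment and strong duality at each output, and prove that cost is
continuous in output.

The proof below bypasses that theory. Imagine a single type of firm serving the
whole market. If each copy has $m$ members and the copies employ $T$ agents in
total, then a copy fits inside the market exactly when
\[
 m\le T.
\]
Bounding the total workforce therefore bounds firm size and, by continuity,
output. Mixing such arrangements at a common output keeps each of them inside
the market, so no firm ever has to be resized. A best mixture exists by a
subsequence argument. A separating hyperplane then gives prices at which every
industry, however complicated a measure it is, satisfies
\[
 \text{forgone surplus}
 =\text{firms' losses}+\text{wage premia of idle humans}.
\]
Both terms on the right are nonnegative. So no industry beats the best mixture,
and an industry ties with it exactly when these prices support it.

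The proof covers IKL's Theorem~1 in full, including the formal replacement
game, and relies on none of their lemmas. Of their five conditions on
technology it uses only the first. Section~\ref{sec:industry} applies the
theorem to their phase transition in firm size.

\section{An illustrative example}\label{sec:example}

The construction can be seen in the plane.

\subsection{The economy}
There is one unit of one human type. The outside wage and the machine rental
both equal one. A firm with $h\le1$ humans and $k$ machines produces
$6h+k+k^2$. The unit cost of a machine-only firm tends to zero as it grows, so
no positive price deters entry at every scale. Suppose, however, that the
industry produces $Q=12$. A firm that fits inside this market has $k\le3$.

\subsection{From the isoquant to wages}
Two copies of a one-human firm serve the market with inputs $(2,0)$. One
machine firm serves it with inputs $(0,3)$. The first arrangement needs too
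many humans, but their midpoint $(1,\frac32)$ is feasible. It runs one human
firm and half a machine firm, at resource cost $\frac52$.

Since $k\le3$, every firm that fits produces at most $6h+4k$. Every way of
producing twelve units therefore lies on or above the line $\frac32h+k=3$
through our two points. Read this line as a wage of $\frac32$ and a revenue of
$3$, that is, an output price of $\frac14$. Both active firms break even and
no firm that fits makes a profit. For an industry that makes twelve units from
aggregate inputs $(H,M)$,
\[
 \underbrace{H+M-\tfrac52}_{\text{excess cost}}
 =\underbrace{\tfrac32H+M-3}_{\text{losses}}
 +\underbrace{\tfrac12(1-H)}_{\text{idle premia}}.
\]
The midpoint is thus the cheapest way to produce twelve units. The general
proof draws this line in $K+1$ dimensions and also lets output vary.

\paragraph{Related literature.}
The model, the equilibrium concept, and the theorem are due to IKL, who build
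on the activity analysis of \citet{koopmans}. The passage from prices to
stable contracts below follows their argument. They also use Carath\'eodory's
theorem, and they use machine-only production to obtain multipliers.
\citet{AZ} extend the theorem to several product markets in an appendix that I
have not been able to consult, so the comparison in
Section~\ref{sec:connection} is with IKL's proof. \citet{KW} prove existence
and efficiency by duality in a related matching model, where every workforce
has unit mass.

The individual tools are classical. The separation step is the usual proof of
the multiplier rule under Slater's condition
\citep[Section~8.3]{luenberger}. Discarding the terms of a convex combination
whose weights vanish is a familiar compactness device, in the spirit of Fatou's
lemma in several dimensions \citep{schmeidler}. Convexity at each fixed output
has long been used to accommodate increasing returns \citep{DGN}, and
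constrained information design similarly combines averaging with finitely many
multipliers \citep{DS}. The contribution here is the formulation of IKL's
problem in which these tools suffice.

\section{Model}\label{sec:model}

This section restates IKL's model in vector notation.

\subsection{Capabilities and populations}
There are $K$ human types with supplies $\mu_i>0$, and one machine type in
unlimited supply. An input vector is $x=(x^H,x^M)\in\R_+^K\times\R_+$, and
$|x|$ is the sum of its coordinates. Let $\Delta$ be the unit simplex in
$\R^{K+1}$ and $e^M\in\Delta$ the machine-only composition. Each $s\in\Delta$
induces a distribution $\nu_s$ of capabilities. Given IKL's production
functional $F$, average product at size $m>0$ is $a(m,s):=F(m\nu_s)/m$.

\begin{assumption}[Technology]\label{ass:tech}
The function $a$ extends to a continuous function
$\R_+\times\Delta\to(0,\infty)$.
\end{assumption}

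This follows from IKL's Assumption~1(i), because $s\mapsto\nu_s$ is weakly
continuous.

\subsection{Demand and resource costs}
Inverse demand $P\ge0$ is continuous, nonincreasing, and eventually zero. Gross
benefit in a market of size $N$ is $U_N(Q):=\int_0^QP(z/N)\de z$. The subscript
is dropped when $N$ is fixed. Humans have reservation wage $\uw>0$ and machines
rent at $r>0$, so the vector of resource costs is $c:=(\uw\one,r)$. As in IKL,
machines are viable: $\bar c:=r/a(0,e^M)<P(0)$. The proof of
Theorem~\ref{thm:main} uses only that $U$ is continuous and bounded, that
$U(0)=0$, and that $U(Q)>\bar cQ$ for some $Q>0$.

\subsection{Industry structure}
A \emph{firm} is a point of the closed set
\[
 \F:=\{f=(m,s)\in\R_+\times\Delta:\ ms^H\le\mu\}.
\]
A \emph{positive-scale} firm has $m>0$, inputs $x_f:=ms$, and output
$q_f:=m\,a(f)$. An \emph{atomistic} firm has $m=0$; per unit of intensity, its
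inputs are $x_f:=s$ and its output is $q_f:=a(f)$. These two classes are IKL's
$\F^+$ and $\F^0$, and the Borel sets of $\F$ are those of their disjoint union.
In both cases $q_f>0$ and $x_f/q_f=s/a(f)$. The \emph{menu} at output $Q$ is
\[
 \F_Q:=\{f\in\F:\ m\,a(f)\le Q\}=\F^0\cup\{f\in\F^+:q_f\le Q\}.
\]
An \emph{industry} is a finite positive Borel measure $\sigma$ on $\F$. Its
output, employment, and resource cost are
\[
 Q(\sigma):=\int q_f\de\sigma,\qquad
 H(\sigma):=\int x_f^H\de\sigma,\qquad
 C(\sigma):=\int c\cdot x_f\de\sigma.
\]
It is \emph{feasible}, written $\sigma\in\Sigma$, if $Q(\sigma)<\infty$,
$H(\sigma)\le\mu$, and $\sigma$ is concentrated on $\F_{Q(\sigma)}$.

\section{Equilibrium and efficiency}\label{sec:equilibrium}

\subsection{Equilibrium}
The following is the solution concept of IKL's Appendix~B. A \emph{contract}
$(Q,\sigma,p,w,t)$ specifies an industry $\sigma\in\Sigma$ with
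$Q(\sigma)=Q>0$, a price $p\ge0$, wages $w\ge\uw\one$, and transfers
$t=(t_E,t_0,\ldots,t_K)$ that sum to zero. Its organizer receives $t_E$.
Consumers and human type $i$ receive
\[
 \Pi_0:=U(Q)-pQ+t_0,\qquad \Pi_i:=(w_i-\uw)H_i(\sigma)+t_i.
\]
Write $\pi_f:=pq_f-(w,r)\cdot x_f$ for the profit of firm $f$.

Each producer $\xi\in[0,1]$ either stays out, with intensity $b_\xi=0$, or
chooses $f_\xi\in\F_Q$ and an intensity $b_\xi>0$. It earns
$b_\xi\pi_{f_\xi}$. Type $i$ chooses $h_i\in[0,\mu_i]$ to maximize
$(w_i-\uw)h_i$. The contract has a \emph{competitive continuation} if there are
measurable optimal choices with $h=H(\sigma)$ and
\[
 \sigma(B)=\int_0^1b_\xi\,\one\{f_\xi\in B\}\de\xi
 \quad\text{for every Borel }B\subseteq\F.
\]
It is \emph{admissible} if, in addition, $t_E,\Pi_0,\ldots,\Pi_K\ge0$. An
admissible contract \emph{blocks} another if it pays its own organizer a
strictly positive amount and weakly raises each of $\Pi_0,\ldots,\Pi_K$. A pair
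$(\sigma,w)$ is an \emph{equilibrium outcome} if it is part of an admissible
contract that is not blocked.

\subsection{Efficiency and shadow values}
An industry is \emph{efficient} if it maximizes surplus
$\W(\sigma):=U(Q(\sigma))-C(\sigma)$ over $\Sigma$. For $\sigma\in\Sigma$ with
output $Q>0$, the set $\Lambda(Q,\sigma)$ of \emph{supporting prices} consists
of the pairs $p\ge0$, $w\ge\uw\one$ that satisfy:
\begin{enumerate}[(a),itemsep=0pt]
 \item \textbf{Firm support.} $\pi_f\le0$ for every $f\in\F_Q$.
 \item \textbf{Active equality.} $\pi_f=0$ for $\sigma$-almost every $f$.
 \item \textbf{Human scarcity.} $(w_i-\uw)(\mu_i-H_i(\sigma))=0$ for every $i$.
\end{enumerate}
Such prices are shadow values at a fixed menu. Indeed, integrating (a) and
using (b) and (c) gives, for every industry $\tau$ on $\F_Q$ with finite output
and inputs,
\[
 C(\tau)\ge C(\sigma)+p\,[Q(\tau)-Q]-(w-\uw\one)\cdot[H(\tau)-\mu].
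\]

\begin{theorem}[Equilibrium, efficiency, and wages; IKL]\label{thm:main}
Under Assumption~\ref{ass:tech}:
\begin{enumerate}[(i),itemsep=0pt]
 \item \textbf{Existence.} An efficient industry exists, and every efficient
 industry is part of an equilibrium outcome.
 \item \textbf{Characterization.} A pair $(\sigma,w)$ is an equilibrium outcome
 if and only if $\sigma$ is efficient and $(p,w)\in\Lambda(Q(\sigma),\sigma)$
 for some $p\ge0$.
\end{enumerate}
\end{theorem}

\subsection{The isoquant}
Fix $Q>0$. To produce $Q$ with copies of $f=(m,s)$ alone takes $T=Q/a(f)$
agents, and $f\in\F_Q$ exactly when $m\le T$. The \emph{isoquant} therefore has
two descriptions:
\begin{equation}
 X(Q):=\Bigl\{\frac Q{q_f}\,x_f:\ f\in\F_Q\Bigr\}
 =\bigl\{Ts:\ (m,s)\in\F,\ m\le T,\ T\,a(m,s)=Q\bigr\}.
 \tag{ISO}\label{eq:iso}
\end{equation}
It contains the machine-only point $Qe^M/a(0,e^M)$.

A \emph{plan} is a pair $(Q,x)$ with $Q>0$, $x\in\conv X(Q)$, and
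$x^H\le\mu$. Its \emph{value} is $U(Q)-c\cdot x$. Every plan can be carried
out: if $x=\sum_j\lambda_j(Q/q_{f_j})x_{f_j}$ is a finite convex combination
with $f_j\in\F_Q$, then
\begin{equation}
 \sigma=\sum_j\lambda_j\frac Q{q_{f_j}}\,\delta_{f_j}
 \tag{PLAN}\label{eq:plan}
\end{equation}
has output $Q$ and inputs $x$. So $\sigma$ is feasible, and its surplus is the
plan's value. Let $V$ be the supremum of the values of all plans. It is finite
because $U$ is bounded, and positive because machines are viable.

\begin{lemma}[A best plan]\label{lem:plan}
Some plan has value $V$.
\end{lemma}

\begin{lemma}[Forgone surplus]\label{lem:gap}
For every $Q>0$ there are $p\in\R$ and $w\ge\uw\one$ such that $\pi_f\le0$ on
$\F_Q$ and every $\sigma\in\Sigma$ with output $Q$ satisfies
\begin{equation}
 V-\W(\sigma)
 =\underbrace{\int(-\pi_f)\de\sigma}_{\text{losses}}
 +\underbrace{(w-\uw\one)\cdot(\mu-H(\sigma))}_{\text{idle premia}}.
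 \tag{GAP}\label{eq:gap}
\end{equation}
\end{lemma}

Lemma~\ref{lem:plan} uses the second description in \eqref{eq:iso}, and
Lemma~\ref{lem:gap} uses the first. Although $V$ is defined by finite mixtures,
\eqref{eq:gap} holds for arbitrary measures. It shows at once that $V$ is the
maximal surplus and that efficient industries have supporting prices. All
proofs are in Appendix~\ref{app:proofs}.

\section{Equilibrium industry structures}\label{sec:industry}

When does a large market have large firms? This section, unlike
Theorem~\ref{thm:main}, needs a condition on the technology at large scale. The
following is implied by IKL's Assumption~1(v).

\begin{assumption}[Power tail]\label{ass:tail}
As $m\to\infty$, $m\,a(m,s)=A(s)m^{\gamma(s)}[1+o(1)]$ uniformly in
$s\in\Delta$. Here $A$ is continuous and positive, and
$|\gamma(s)-\gamma^M|\le K_\gamma|s^H|$ for $\gamma^M:=\gamma(e^M)$ and some
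constant $K_\gamma$.
\end{assumption}

\begin{proposition}[Replication and concentration]\label{prop:size}
Under Assumptions~\ref{ass:tech} and~\ref{ass:tail}, let $\sigma_N$ be any
equilibrium industry at market size $N$, with output $Q_N$. As $N\to\infty$,
with essential bounds taken under $\sigma_N$:
\begin{enumerate}[(i),itemsep=0pt]
 \item \textbf{Replication.} If $\gamma^M<1$, then
 $\esssup_{f\in\F^+}q_f/Q_N\to0$, where the supremum is zero if
 $\sigma_N(\F^+)=0$.
 \item \textbf{Concentration.} If $\gamma^M>1$, then eventually
 $\sigma_N(\F^0)=0$, and $\essinf_{f\in\F^+}q_f/Q_N\to1$. In particular,
 $\int_{\F^+}(q_f/Q_N)^2\de\sigma_N\to1$.
\end{enumerate}
\end{proposition}

Part (i) and the last limit in part (ii) are IKL's Proposition~3. The essential
infimum says more: not even a thin fringe of smaller firms survives. The reason
is that each active firm must match the unit cost of a machine firm as large as
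the market. Comparing firms one at a time in this way replaces IKL's integral
estimate of the concentration index.

\section{Connection to the original proof}\label{sec:connection}

Table~\ref{tab:compare} follows the steps of IKL's Appendix~A.1 and records what
becomes of each.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.51\textwidth}
                  >{\raggedright\arraybackslash}p{.44\textwidth}@{}}
\toprule
\textbf{Step in IKL} & \textbf{Here}\\
\midrule
Shrink firms by a measurable selection to reach exact output.
 & Not needed: every point of $X(Q)$ produces $Q$.\\
Discard costly firms to get a compact menu, and later show that they would not
enter.
 & Not needed: $m\le T$ gives compactness on the full menu.\\
Show that the activity cone is closed and contains all industry integrals.
 & Not needed: \eqref{eq:gap} covers all measures.\\
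Prove attainment of minimum cost and both semicontinuities in output, then
maximize over output.
 & One subsequence (Lemma~\ref{lem:plan}).\\
Construct a relative-interior point and invoke conic strong duality.
 & One separation from an orthant (Lemma~\ref{lem:gap}).\\
Implement the industry and divide the surplus.
 & Retained.\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

The closest relative of Lemma~\ref{lem:plan} is the subsequence argument by
which IKL prove lower semicontinuity of cost. On the isoquant that argument
needs no preparation, and it is the only limit taken. IKL's longer route also
establishes facts of independent interest, such as continuity of the cost
function. The theorem does not require them, and they are not reproved here.

\section{Conclusion}

The limit on firm size is what makes IKL's planning problem nonconvex. On the
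isoquant it is also what makes a best plan exist. Existence and price support
then follow from two short finite-dimensional arguments, with no concavity,
monotonicity, or differentiability of the technology.

\begingroup
\footnotesize
\setlength{\bibsep}{0pt}
\endgroup

\appendix
\section{Omitted Proofs}\label{app:proofs}

Three textbook facts are used, each once.
\begin{itemize}[itemsep=0pt]
 \item \emph{Carath\'eodory.} Each point in the convex hull of $X\subseteq\R^d$
 is a convex combination of $d+1$ points of $X$
 \citep[Theorem~17.1]{rockafellar}.
 \item \emph{Separation.} If $D,D'\subseteq\R^d$ are nonempty, convex, and
 disjoint, some $v\ne0$ satisfies $v\cdot z\ge v\cdot z'$ for all $z\in D$ and
 $z'\in D'$ \citep[Theorem~11.3]{rockafellar}.
 \item \emph{Randomization.} A probability measure on a Borel subset $Z$ of
 $\R^d$ is the image of Lebesgue measure under a measurable map $[0,1]\to Z$
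 \citep[Lemma~3.22]{kallenberg}.
\end{itemize}

\subsection{Equilibrium and efficiency}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Take plans $(Q_n,x_n)$ with positive values tending to $V$. Then
$c\cdot x_n\le\sup U$, so $(x_n)$ is bounded. By Carath\'eodory's theorem and
\eqref{eq:iso}, there are convex weights $\lambda_{jn}$ and firms
$(m_{jn},s_{jn})\in\F$ with
\[
 x_n=\sum_{j=1}^{K+2}\lambda_{jn}T_{jn}s_{jn},\qquad
 m_{jn}\le T_{jn},\qquad T_{jn}\,a(m_{jn},s_{jn})=Q_n.
\]
Pass to a subsequence along which $x_n\to\bar x$ and
$\lambda_{jn}\to\lambda_j$. Let $J:=\{j:\lambda_j>0\}$, so that
$\sum_{j\in J}\lambda_j=1$. For $j\in J$ and large $n$,
\[
 m_{jn}\le T_{jn}\le|x_n|/\lambda_{jn},
\]
and the right side is bounded. Along a further subsequence, therefore,
$(m_{jn},s_{jn},T_{jn})\to(m_j,s_j,T_j)$ for every $j\in J$. Since $\F$ is
closed and $a$ is continuous, $Q_n$ converges to some $Q\ge0$, and
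\[
 (m_j,s_j)\in\F,\qquad m_j\le T_j,\qquad T_j\,a(m_j,s_j)=Q\qquad(j\in J).
\]
Put $x:=\sum_{j\in J}\lambda_jT_js_j$. The omitted terms are nonnegative, so
$x\le\bar x$. Hence $x^H\le\mu$ and
$U(Q)-c\cdot x\ge U(Q)-c\cdot\bar x=V>0$. This forces $Q>0$, and
$x\in\conv X(Q)$ by \eqref{eq:iso}. Thus $(Q,x)$ is a plan of value $V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
No plan has value above $V$, so the convex set
\[
 \bigl\{\bigl(V-U(Q)+c\cdot x,\ x^H-\mu\bigr):\ x\in\conv X(Q)\bigr\}
\]
misses the open negative orthant of $\R\times\R^K$. Separating the two gives a
nonzero $(\alpha,u)\ge0$ such that
\[
 \alpha\,[V-U(Q)+c\cdot x]+u\cdot(x^H-\mu)\ge0\qquad\text{for all }x\in X(Q).
\]
If $\alpha=0$, the machine-only point gives $u\cdot\mu\le0$ and hence $u=0$, a
contradiction. Normalize $\alpha=1$ and set
\[
 w:=\uw\one+u,\qquad p:=[U(Q)-V+u\cdot\mu]/Q.
\]
The inequality now reads $(w,r)\cdot x\ge pQ$ on $X(Q)$. At $x=(Q/q_f)x_f$, this
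says that $\pi_f\le0$ for $f\in\F_Q$. Finally, for $\sigma\in\Sigma$ with
output $Q$,
\[
 \int(-\pi_f)\de\sigma=C(\sigma)+u\cdot H(\sigma)-pQ
 =V-\W(\sigma)-u\cdot(\mu-H(\sigma)),
\]
where all three expressions are $+\infty$ if $C(\sigma)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 reads efficiency and prices off the two lemmas. Steps~2 and~3 translate
them into the language of contracts, following IKL.

\paragraph{Step 1: efficient industries exist and have supporting prices.}
Both terms on the right of \eqref{eq:gap} are nonnegative, so $\W\le V$ at every
feasible industry with positive output. An industry with zero output is the
zero measure and has surplus $0<V$. By Lemma~\ref{lem:plan} and
\eqref{eq:plan}, some feasible industry has surplus $V$. Hence $\sigma\in\Sigma$
is efficient exactly when $\W(\sigma)=V$. In that case $Q(\sigma)>0$, and the
prices of Lemma~\ref{lem:gap} at this output satisfy (a). Both terms in
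\eqref{eq:gap} vanish, which gives (b) and (c). Since $\sigma\ne0$ and inputs
are costly, (b) gives $p>0$. Thus $(p,w)\in\Lambda(Q(\sigma),\sigma)$.

\paragraph{Step 2: competitive continuations.}
A contract has a competitive continuation exactly when
$(p,w)\in\Lambda(Q,\sigma)$. Indeed, intensities are unbounded, so a producer
has an optimal choice exactly when (a) holds. Its optimal choices are then to
stay out or to run any firm in $Z:=\{f\in\F_Q:\pi_f=0\}$ at any intensity. An
industry generated by such choices satisfies (b). Conversely, under (b), take a
measurable map $\xi\mapsto f_\xi\in Z$ with law $\sigma/\sigma(\F)$ and set
$b_\xi:=\sigma(\F)$. These choices generate $\sigma$. Lastly, $h=H(\sigma)$ is
optimal for the human types exactly when (c) holds.

\paragraph{Step 3: blocking.}
If $(p,w)\in\Lambda(Q,\sigma)$, integrating (b) gives
$pQ=C(\sigma)+(w-\uw\one)\cdot H(\sigma)$. Transfers therefore sum to zero
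exactly when
\[
 t_E+\sum_{j=0}^K\Pi_j=\W(\sigma).
\]
So the admissible contracts are precisely these: a feasible industry with
positive output, supporting prices for it, and an arbitrary division of its
surplus into $K+2$ nonnegative payoffs.

An admissible contract is blocked if and only if $\sum_j\Pi_j<V$. A blocking
contract must pay out more than $\sum_j\Pi_j$, and it has at most $V$ to divide.
Conversely, if $\sum_j\Pi_j<V$, an organizer can offer an efficient industry
with the prices from Step~1, pay each party $\Pi_j$, and keep the remainder.

Since $\sum_j\Pi_j=\W(\sigma)-t_E$, with $\W(\sigma)\le V$ and $t_E\ge0$, the
contract is unblocked exactly when $\sigma$ is efficient and $t_E=0$. Any
efficient industry with any supporting prices is part of such a contract: give
all of $V$ to consumers. This proves (ii), and (i) follows from Step~1.
\end{proof}

\subsection{Industry structure}

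\begin{proof}[Proof of Proposition~\ref{prop:size}]
We estimate the unit resource cost $\kappa(f):=c\cdot s/a(f)$ of a large firm,
and then compare each active firm with a machine-only entrant. Write
$\gamma:=\gamma^M$ and $A:=A(e^M)$.

\paragraph{Step 1: large firms.}
Every firm of size $m>0$ has $|s^H|\le|\mu|/m$. So $s\to e^M$ and
$(\gamma(s)-\gamma)\log m\to0$ as $m\to\infty$, uniformly over $\F$. By
Assumption~\ref{ass:tail}, and again uniformly,
\begin{equation}
 q_f\sim Am^\gamma,\qquad \kappa(f)\sim(r/A)\,m^{1-\gamma}.
 \tag{TAIL}\label{eq:tail}
\end{equation}
On firms of bounded size, Assumption~\ref{ass:tech} bounds $q_f$ above and
bounds $\kappa(f)$ away from zero.

\paragraph{Step 2: entry.}
Fix $z>0$ with $U_1(z)>\bar cz$. Atomistic machines can produce $Nz$, so
efficiency gives $P(0)Q_N\ge U_N(Q_N)\ge N[U_1(z)-\bar cz]$. Thus
$Q_N\to\infty$. At supporting prices, $\sigma_N$-almost every $f$ and every
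machine-only $g\in\F_{Q_N}$ satisfy
\begin{equation}
 \kappa(f)\le(w,r)\cdot x_f/q_f=p\le\kappa(g).
 \tag{ENTRY}\label{eq:entry}
\end{equation}
Call a firm \emph{active} if it lies in $\F_{Q_N}$ and satisfies
\eqref{eq:entry}.

\paragraph{Step 3: the two regimes.}
If $\gamma<1$, take $g$ atomistic, so that $\kappa(f)\le\bar c$. By Step~1, the
sizes and outputs of active firms are bounded independently of $N$. This proves
(i).

If $\gamma>1$, the intermediate value theorem gives a machine-only $g\in\F^+$
with $q_g=Q_N$. Its size diverges, so $\kappa(g)\to0$ by \eqref{eq:tail}. By
\eqref{eq:entry} and Step~1, the sizes of active firms diverge uniformly; in
particular, none is eventually atomistic. Applying \eqref{eq:tail} to both $f$
and $g$ gives, uniformly over active $f$,
\[
 1\ge\frac{\kappa(f)}{\kappa(g)}
 =[1+o(1)]\Bigl(\frac{Q_N}{q_f}\Bigr)^{1-1/\gamma}.
\]
Hence $1-o(1)\le q_f/Q_N\le1$. The integral in (ii) is the mean of $q_f/Q_N$
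under the probability measure $q_f\de\sigma_N/Q_N$, so it also tends to one.
\end{proof}

\end{document}
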